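\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\Bbbk}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hii}{\widehat{\mathbf{i}}}
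\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\Ver}{\mathrm{Ver}_p}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\HOM}{\operatorname{HOM}}

\title[Spectral parameters and folding]
{Spectral parameters for non-symmetric quiver Hecke algebras\\
with applications to folding of real simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a non-symmetric quiver Hecke algebra, the $R$-matrix theory of a
real simple module depends on an affinization, whose existence is an
open problem. We solve this problem in types $B$, $C$, $F$ in
characteristic $2$, in type $G$ in characteristic $3$, and in every
non-symmetric affine type in the corresponding characteristic. In these
cases every module has a functorial spectral parameter. We use it to
construct a monoidal folding functor that commutes with $R$-matrices.
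The functor sends each real simple module fixed by a diagram
automorphism to a real simple module, and it preserves the $\Lambda$-
and $\de$-invariants between such modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quiver Hecke algebras categorify halves of quantum groups
\cite{KL1,KL2,R08}. When the algebra is symmetric, the substitution
$x_k\mapsto x_k+z$ attaches a spectral parameter to every module. This
produces renormalized $R$-matrices and the invariants $\Lambda$ and
$\de$ \cite{KKK18}. It is the starting point for the theorem that a
convolution with a real simple module has a simple head \cite{KKKO15},
for monoidal categorification \cite{KKKO18}, and for Sakamoto's recent
analysis of maximal commuting families of real simple modules
\cite{Sak26}.

\smallskip

For a non-symmetric algebra this substitution does not respect the
defining relations. Kashiwara and Park \cite{KP18} replaced it by the
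notion of an \emph{affinization}, a deformation that has to be found
separately for each module. A real simple module with an affinization
is called \emph{affreal}, and much of the symmetric theory extends to
affreal modules \cite{KKOP21,KKOP24F}. What is missing is an existence
theorem; see the introduction of \cite{KKOP24R}. The basic question is:
\begin{equation}\label{eq: problem}
\text{\emph{Is every real simple module affreal?}}
\end{equation}
Realness is a condition on $M\circ M$ alone, whereas an affinization
forces every power $M^{\circ n}$ to be simple.

\smallskip

A second question is how the non-symmetric theory is related to the
symmetric one by folding. Using the folding of cluster algebras in
\cite{JO26} and Cao's tropical invariants \cite{Cao23}, Oh \cite{Oh26}
expressed the $\Lambda$- and $\de$-invariants of determinantial modules
through those of a simply-laced cover. Bi \cite{Bi26} then computed the
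$\de$-invariants of boxes in a common reduced word by generalized
minors. These results concern determinantial modules, and the comparison
in \cite{Oh26} passes through Grothendieck rings. It involves no functor
between the two module categories.

\medskip

We address both questions in positive characteristic. We call a quiver
Hecke algebra \emph{additive} if its defining polynomials are invariant
under a translation
\[
x_ke(\nu)\longmapsto\bigl(x_k+c_{\nu_k}z^{d_{\nu_k}}\bigr)e(\nu),
\qquad d_i=(\alpha_i,\alpha_i)/2,\quad c_i\in\kk^\times .
\]
In characteristic zero this forces the Cartan matrix to be symmetric.
In characteristic $p$ it does not, because $v\mapsto v^p$ is additive.
We determine all additive algebras in
Proposition~\ref{prop: classification}. This elementary observation
gives our first result (Theorem~\ref{thm: affinization} and
Corollary~\ref{cor: finite and affine}).

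\medskip\noindent
\textbf{Theorem A.}
\emph{Let $R$ be any quiver Hecke algebra of non-symmetric finite or
affine type over a perfect field. Assume that the characteristic is $3$
if the Dynkin diagram has a triple edge, and $2$ otherwise. Then every
simple $R$-module has an affinization. In particular,
\eqref{eq: problem} has a positive answer for $R$.}
\medskip

Now let $\hR$ be an additive algebra over an algebraically closed field
of characteristic $p$, for instance a symmetric one. Let $\sigma$ be an
admissible diagram automorphism of order $p$, and let $R$ be the folded
algebra of Subsection~\ref{subsec: folded datum}. We construct a
monoidal functor $\FF$ from $\sigma$-equivariant $\hR$-modules to
$R$-modules in the Verlinde category $\Ver$. It commutes with spectral
parameters and with $R$-matrices (Theorem~\ref{thm: functor}). It is not
exact. However, being real simple can be expressed as an identity
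between morphisms, and $\FF$ preserves that identity. This leads to our
second result (Theorem~\ref{thm: real to real} and
Corollary~\ref{cor: folding formula}).

\medskip\noindent
\textbf{Theorem B.}
\emph{The functor $\FF$ induces an injection from the set of
$\sigma$-invariant real simple $\hR$-modules into the set of real simple
$R$-modules. For any two such $\hR$-modules $L$ and $N$,}
\[
\Lambda(\FF L,\FF N)=\Lambda(L,N),\qquad \de(\FF L,\FF N)=\de(L,N).
\]

No reduced word or cluster structure enters the statement or its proof.
In particular, $L$ and $N$ need not be determinantial, and they need not
be known to be cluster monomials. Our folding is Lusztig's \cite{Lus93},
in which a nontrivial orbit gives a long root. In finite type it reads
\[
A_{2n-1}\longrightarrow B_n,\qquad D_{n+1}\longrightarrow C_n,\qquad
E_6\longrightarrow F_4,\qquad D_4\longrightarrow G_2 .
\]
The folded Cartan matrix is the transpose of the one in \cite{Oh26}.

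\smallskip

Two problems are not settled here. We do not answer
\eqref{eq: problem} for non-additive algebras, and these include all
algebras with a non-symmetric Cartan matrix in characteristic zero. We
also do not prove that the injection in Theorem~B is surjective.

\smallskip

Several ideas in the proofs come from earlier work. Equivariant modules
over quiver Hecke algebras were studied by McNamara
\cite{McN19,McN21}, and folding modulo $p$ for Grothendieck rings by Ma,
Shoji and Zhou \cite{MSZ}. Taking invariants modulo norms is the Brauer
construction, whose use for convolution algebras goes back to Treumann's
Smith theory \cite{Tre19}. For $\Ver$ we follow \cite{EO22}. The
criterion for simplicity in Lemma~\ref{lem: scalar} is that of
\cite{KKKO15}.

\subsection*{Organization}
Section~\ref{sec: preliminaries} collects the facts that we need about
quiver Hecke algebras and affreal modules.
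Section~\ref{sec: additive} introduces additive algebras and proves
Theorem~A. Section~\ref{sec: functor} constructs the folding functor,
and Section~\ref{sec: real} proves Theorem~B.

\subsection*{Convention}
\begin{itemize}
\item Modules are graded and bounded below, with finite-dimensional
homogeneous components. Simple modules are finite-dimensional.
\item Homomorphisms are homogeneous of some degree. Grading shifts are
omitted from isomorphisms, but they are retained in characters.
\end{itemize}

\section{Quiver Hecke algebras and affreal modules}
\label{sec: preliminaries}

This section fixes notation and states the known results used later.
The field $\kk$ and the symmetrizable Cartan datum are arbitrary.

\subsection{Quiver Hecke algebras}
\label{subsec: KLR}

Let $(a_{i,j})_{i,j\in I}$ be a symmetrizable Cartan matrix with simple
roots $\alpha_i$ and symmetric form $(\alpha_i,\alpha_j)=d_ia_{i,j}$,
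where $d_i\in\Z_{>0}$. For $i\ne j$, choose
$Q_{i,j}(u,v)=Q_{j,i}(v,u)\in\kk[u,v]$. We require it to be homogeneous
of degree $-2(\alpha_i,\alpha_j)$ for $\deg u=2d_i$ and $\deg v=2d_j$,
and to have a nonzero coefficient at $u^{-a_{i,j}}$. Put $Q_{i,i}=0$.

Let $\beta=\sum_in_i\alpha_i$ have height $n$, and let $I^\beta$ be the
set of words of weight $\beta$. The algebra $R(\beta)$ is generated by
orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$,
elements $x_1,\dots,x_n$ commuting with them and with each other, and
$\tau_1,\dots,\tau_{n-1}$. The remaining relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
\begin{aligned}
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
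&\qquad=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{aligned}
\end{gather*}
The degrees of $x_ke(\nu)$ and $\tau_ke(\nu)$ are $2d_{\nu_k}$ and
$-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$. After a choice of reduced
expressions, the elements $\tau_wx^{\mathbf a}e(\nu)$ form a basis
\cite{KL1,KL2,R08}. Hence the convolution product decomposes as a vector
space:
\begin{equation}\label{eq: shuffle}
M\circ N=\bigoplus_{w\text{ a shuffle}}\tau_w(M\otimes N).
\end{equation}

We use the faithful polynomial representation of \cite{KL1,KL2,R08} in
the following form. Choose factorizations
$Q_{i,j}(u,v)=P_{i,j}(u,v)P_{j,i}(v,u)$ for $i\neq j$, and put
$\sP=\kk[y_{i,r}\mid i\in I,\ 1\le r\le n_i]$. The algebra $R(\beta)$
acts on $\bigoplus_\nu\sP e(\nu)$. The element $x_ke(\nu)$ is
multiplication by $y_{i,r}$ when position $k$ is the $r$-th occurrence
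of $i$ in $\nu$. The map $\tau_k:\sP e(\nu)\to\sP e(s_k\nu)$ is
\begin{equation}\label{eq: polynomial rep}
f\longmapsto
\begin{cases}
P_{\nu_k,\nu_{k+1}}(y,y')f&\text{if }\nu_k\ne\nu_{k+1},\\
(tf-f)/(y-y')&\text{if }\nu_k=\nu_{k+1},
\end{cases}
\end{equation}
where $y,y'$ are the variables at positions $k,k+1$ of $\nu$, and $t$
exchanges them.

The character $\ch M=\sum_\nu\dim_q\bigl(e(\nu)M\bigr)\,\nu$ is
multiplicative for the quantum shuffle product, and it determines a
simple module. Let $E_iM$ be the sum of the $e(\nu)M$ with $\nu$ ending
in $i$, viewed as an $R(\beta-\alpha_i)$-module, and let
$\varepsilon_i(M)=\max\{m\mid E_i^mM\ne0\}$.

\begin{proposition}[\cite{KL1,KL2,LV11}]\label{prop: crystal}
Let $M$ be simple and $m=\varepsilon_i(M)$. Then
$\ch E_i^mM=[m]_i!\,\ch M'$ for a simple module $M'$, and the pair
$(m,M')$ determines $M$. If $a_{i,j}=0$, then
$\varepsilon_j(M')=\varepsilon_j(M)$.
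\end{proposition}

\subsection{$R$-matrices and affinizations}

Define the intertwiners $\varphi_k$ by
\[
\varphi_ke(\nu)=
\begin{cases}
\tau_ke(\nu)&\text{if }\nu_k\ne\nu_{k+1},\\
\bigl(\tau_k(x_k-x_{k+1})+1\bigr)e(\nu)&\text{if }\nu_k=\nu_{k+1}.
\end{cases}
\]
In the second case $\varphi_k$ acts on the polynomial representation by
$-t$. The $\varphi_k$ satisfy the braid relations, and there is a
homomorphism
\[
\RR_{M,N}:M\circ N\longrightarrow N\circ M,\qquad
u\otimes v\longmapsto\varphi_w(v\otimes u),
\]
where $w$ exchanges the two groups of strands \cite[\S1.3]{KKK18}. It is
natural in $M$ and $N$. On $e(\nu)(M\otimes N)$, the composite
$\RR_{N,M}\RR_{M,N}$ is multiplication by
\begin{equation}\label{eq: RR}
\prod Q_{\nu_a,\nu_b}(x_a,x_b),
\end{equation}
where $a$ and $b$ run over the strands of $M$ and of $N$ with
$\nu_a\ne\nu_b$.

An \emph{affinization} of a simple module $M$ is a module $\mathsf M$
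with an endomorphism $z$ of positive degree such that $\mathsf M$ is
free of finite rank over $\kk[z]$, $\mathsf M/z\mathsf M\simeq M$, and
each central element
$\mathfrak p_i=\sum_\nu\bigl(\prod_{\nu_a=i}x_a\bigr)e(\nu)$ acts on
$\mathsf M$ by a nonzero operator \cite{KP18}. A simple module $M$ is
\emph{real} if $M\circ M$ is simple, and \emph{affreal} if it also has
an affinization.

\begin{proposition}[\cite{KKKO18,KP18,KKOP21,KKOP24F}]
\label{prop: affreal}
Let $M$ be affreal with affinization $\mathsf M$, and let $N$ be simple.
\begin{enumerate}
\item[\rm(i)] The space $\HOM(M\circ N,N\circ M)$ is spanned by the
lowest nonzero coefficient $\rr_{M,N}$ of $\RR_{\mathsf M,N}$ with
respect to $z$. Its image is simple and is the head $M\nabla N$ of
$M\circ N$. The same holds with the factors in the opposite order.
\end{enumerate}
Put $\Lambda(M,N)=\deg\rr_{M,N}$ and
$\de(M,N)=\bigl(\Lambda(M,N)+\Lambda(N,M)\bigr)/2$.
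\begin{enumerate}
\item[\rm(ii)] The module $M\circ N$ is simple if and only if
$\de(M,N)=0$. In that case
$\ch(M\circ N)=q^{-\Lambda(M,N)}\ch(N\circ M)$, and we say that $N$
commutes with $M$.
\item[\rm(iii)] Every composition factor $S$ of $M^{\circ n}\circ N$
satisfies $\Lambda(M,S)\le\Lambda(M,N)$. Equality holds for exactly one
composition factor, counted with multiplicity.
\item[\rm(iv)] For $n\gg0$, all composition factors of
$M^{\circ n}\circ N$ commute with $M$.
\end{enumerate}
\end{proposition}

The cited papers state (iii) for $n=1$, where the distinguished factor
is $M\nabla N$. The general case follows by induction on $n$.

\section{Spectral parameters in positive characteristic}
\label{sec: additive}

In this section we determine the quiver Hecke algebras whose relations
are invariant under a translation of the $x_k$. We then solve the
affinization problem for them.

\subsection{Additive quiver Hecke algebras}

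\begin{definition}\label{def: additive}
A quiver Hecke algebra is \emph{additive} if there are
$c_i\in\kk^\times$ $(i\in I)$ such that
\[
Q_{i,j}\bigl(u+c_iz^{d_i},\,v+c_jz^{d_j}\bigr)=Q_{i,j}(u,v)
\quad\text{in }\kk[u,v,z]\qquad(i,j\in I).
\]
\end{definition}

Symmetric quiver Hecke algebras are additive, with $c_i=d_i=1$.

\begin{proposition}\label{prop: classification}
Assume that the Dynkin diagram is connected and that the $d_i$ have no
common divisor. Let $p$ be the characteristic exponent of $\kk$. Then
$R$ is additive with constants $(c_i)$ if and only if every $d_i$ is a
power of $p$ and, for all adjacent $i$ and $j$,
\[
Q_{i,j}(u,v)\in\kk^\times
\Bigl((u/c_i)^{d/d_i}-(v/c_j)^{d/d_j}\Bigr)^{-(\alpha_i,\alpha_j)/d},
\qquad d=\max(d_i,d_j).
\]
\end{proposition}

\begin{proof}
The displayed polynomials are invariant because raising to a power of
$p$ is additive.

Conversely, let $R$ be additive and let $i,j$ be adjacent. Work over an
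algebraic closure. Let $Z$ be the curve $Q_{i,j}=0$ in the plane, and
let $C$ be the irreducible curve parametrized by
$(c_iz^{d_i},c_jz^{d_j})$. The translations preserving $Z$ form a closed
subgroup that contains $C$. This subgroup lies in $Z$ because $0\in Z$.
Hence $C$ is its identity component, and every component of $Z$ is a
translate of $C$. By homogeneity every component passes through $0$, so
$Z=C$. Thus $Q_{i,j}$ is a scalar multiple of a power of
$(u/c_i)^a-(v/c_j)^b$, where $a,b$ are coprime and $ad_i=bd_j$.

Since the group $C$ is smooth at $0$, we may assume $a=1$. Since $C$ is
closed under addition, $v\mapsto v^b$ is additive, and so $b$ is a power
of $p$. The assumptions on the diagram and on the $d_i$ now show that
each $d_i$ is a power of $p$.
\end{proof}

\subsection{Affinizations of all simple modules}

Let $R$ be additive and let $\deg z=2$. Define
$\psi_z:R(\beta)\to\kk[z]\otimes R(\beta)$ by
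\[
e(\nu)\longmapsto e(\nu),\qquad \tau_k\longmapsto\tau_k,\qquad
x_ke(\nu)\longmapsto\bigl(x_k+c_{\nu_k}z^{d_{\nu_k}}\bigr)e(\nu).
\]
This is a homomorphism of graded algebras. Indeed, the translation of a
strand depends only on its color, so the relations between $\tau_k$ and
$x_l$ are preserved. The quadratic and braid relations are preserved by
Definition~\ref{def: additive}, since $x_k-x_{k+2}$ is unchanged when
$\nu_k=\nu_{k+2}$. For a module $M$, let $M_z$ be $\kk[z]\otimes M$ with
the action through $\psi_z$.

\begin{theorem}\label{thm: affinization}
Let $R$ be additive. For every simple $R$-module $M$, the module $M_z$
is an affinization of $M$. Consequently, every real simple $R$-module is
affreal and satisfies Proposition~\ref{prop: affreal}.
\end{theorem}

\begin{proof}
The module $M_z$ is free over $\kk[z]$ with special fiber $M$. If $M$ is
an $R(\sum_in_i\alpha_i)$-module, then $\mathfrak p_i$ acts on $M_z$ by
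a polynomial in $z$ with leading term $(c_iz^{d_i})^{n_i}$. Hence it is
nonzero.
\end{proof}

\begin{corollary}\label{cor: finite and affine}
Let $\kk$ be perfect of characteristic $p$. Assume that the Dynkin
diagram is a tree and that, on each edge, one of $-a_{i,j}$ and
$-a_{j,i}$ is $1$ and the other is a power of $p$. Then $R$ is additive
for every choice of the $Q_{i,j}$. In particular, Theorem~{\rm A} holds.
\end{corollary}

\begin{proof}
If $a_{i,j}=-1$ and $a_{j,i}=-p^m$, then $d_i=p^md_j$, and homogeneity
gives $Q_{i,j}=tu+t'v^{p^m}$ with $t,t'\in\kk^\times$. The condition of
Definition~\ref{def: additive} on this edge is $tc_i+t'c_j^{p^m}=0$.
Over a perfect field either constant determines the other, so these
equations can be solved successively along the tree.

Every non-symmetric finite or affine Dynkin diagram is a tree. Its
multiple edges have $\{-a_{i,j},-a_{j,i}\}=\{1,3\}$ in types $G_2$,
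$G_2^{(1)}$, $D_4^{(3)}$, and $\{1,2\}$ or $\{1,4\}$ in all other types.
\end{proof}

For additive $R$ we can define renormalized $R$-matrices for all nonzero
finite-dimensional modules $M$ and $N$. For the pair $(M_z,N)$, the
operator \eqref{eq: RR} has an invertible leading coefficient in $z$.
Hence $\RR_{M_z,N}\neq0$. Let $z^{o(M,N)}$ be the largest power of $z$
dividing it, and put
\[
\rr_{M,N}=\bigl(z^{-o(M,N)}\RR_{M_z,N}\bigr)\big|_{z=0}.
\]
For $M$ real simple and $N$ simple, this is the map of
Proposition~\ref{prop: affreal}, and
\begin{equation}\label{eq: Lambda and order}
\Lambda(M,N)=\deg\RR_{M_z,N}-2\,o(M,N).
\end{equation}

\begin{lemma}[{cf.\ \cite[\S3]{KKKO15}}]\label{lem: scalar}
Let $R$ be additive and let $M$ be a nonzero finite-dimensional module.
If $\rr_{M,M}$ is a scalar, then $M$ is simple.
\end{lemma}

\begin{proof}
Let $X\subset M$ be a submodule. By naturality, $\RR_{M_z,M}$ maps
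$M_z\circ X$ into $X\circ M_z$. The latter is a $\kk[z]$-direct summand
of $M\circ M_z$, so $\rr_{M,M}(M\circ X)\subset X\circ M$. Since
$\rr_{M,M}$ is a nonzero scalar, we get $M\circ X\subset X\circ M$. By
\eqref{eq: shuffle}, this gives $M\otimes X\subset X\otimes M$. Hence
$X=0$ or $X=M$.
\end{proof}

\section{The folding functor}
\label{sec: functor}

From now on, $\kk$ is algebraically closed of characteristic $p>0$. We
first recover the folded algebra from the invariants of a corner of the
original algebra. We then pass to modules and compare convolution
products, spectral parameters and $R$-matrices.

\subsection{The folded datum}
\label{subsec: folded datum}

Let $\hR$ be an additive quiver Hecke algebra with index set $\hI$. We
write its data as $a_{\im,\jm}$, $\alpha_\im$, $d_\im$, $c_\im$ and
$\hQ_{\im,\jm}$ for $\im,\jm\in\hI$. Let $\sigma$ be a permutation of
$\hI$ of order $p$ that preserves these data. We assume that $\sigma$ is
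\emph{admissible}: if $\im\ne\jm$ lie in the same orbit, then
$a_{\im,\jm}=0$ and $\hQ_{\im,\jm}=1$.

Let $I$ be the set of orbits. Write $I_i\subset\hI$ for the orbit
$i\in I$, and put $e_i=|I_i|\in\{1,p\}$. For $\im\in I_i$, set
\[
\alpha_i=\sum_{\jm\in I_i}\alpha_\jm,\qquad d_i=e_id_\im,\qquad
a_{i,j}=\sum_{\jm\in I_j}a_{\im,\jm},\qquad c_i=c_\im^{e_i}.
\]
For $i\ne j$, define $Q_{i,j}$ by
\begin{equation}\label{eq: folded Q}
Q_{i,j}(u^{e_i},v^{e_j})
=\prod_{\im\in I_i,\ \jm\in I_j}\hQ_{\im,\jm}(u,v).
\end{equation}
If $e_ie_j>1$, then $\sigma$ acts freely on $I_i\times I_j$. The
right-hand side is then a $p$-th power, hence a polynomial in $u^p$ and
$v^p$. So $Q_{i,j}$ is well defined. These data define a quiver Hecke
algebra $R$, which is additive with constants $c_i$.

\begin{example}\label{ex: A5}
Let $p=2$, let $\hR$ be of type $A_5$ with $\hQ_{\im,\im+1}=u+v$, and
let $\sigma(\im)=6-\im$. The orbits are $I_1=\{1,5\}$, $I_2=\{2,4\}$ and
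$I_3=\{3\}$. Then $R$ is of type $B_3$, with
\[
(d_1,d_2,d_3)=(2,2,1),\qquad Q_{1,2}=u+v,\qquad Q_{2,3}=u+v^2 .
\]
The spectral parameter translates the three colors by $z^2$, $z^2$
and $z$.
\end{example}

\subsection{Invariants modulo norms}
\label{subsec: Brauer}

The permutation $\sigma$ acts on $\hR$ by $e(\nu)\mapsto e(\sigma\nu)$,
fixing the $x_k$ and $\tau_k$. Let $\beta=\sum_{i\in I}n_i\alpha_i$,
regarded also as a $\sigma$-invariant weight for $\hR$. An
\emph{equivariant} $\hR(\beta)$-module is a module $V$ with a
degree-preserving linear map $\sigma_V$ such that $\sigma_V^p=1$ and
$\sigma_V(av)=\sigma(a)\sigma_V(v)$. Convolution products of equivariant
modules are equivariant, and so is $V_z$.

Choose a total order on $I$. For distinct $\im\in I_i$ and $\jm\in I_j$,
put $P_{\im,\jm}=\hQ_{\im,\jm}$ if $i<j$, and $P_{\im,\jm}=1$ otherwise.
Define the $P_{i,j}$ for $R$ by the same rule. The polynomial
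representation of $\hR(\beta)$ is then equivariant, with
$\sigma(y_{\im,r})=y_{\sigma\im,r}$.

Order each orbit. For $\ii=(i_1,\dots,i_n)\in I^\beta$, let $\hii$ be
the concatenation of the \emph{blocks} $I_{i_1},\dots,I_{i_n}$. Put
\[
e=\sum_{\ii\in I^\beta}e(\hii),\qquad A=e\hR(\beta)e,\qquad V^\circ=eV.
\]
Let $\rho_\ii\in e(\hii)\hR(\beta)e(\sigma\hii)$ be the product of
crossings that restores the order inside each block, and put
$\rho=\sum_\ii\rho_\ii$. By \eqref{eq: polynomial rep}, each $\rho_\ii$
acts as the identity of $\sP$. By faithfulness, $\rho$ has an inverse in
$\sigma(e)\hR(\beta)e$, and
$\rho\,\sigma(\rho)\cdots\sigma^{p-1}(\rho)=e$. Therefore
\[
s(a)=\rho\,\sigma(a)\rho^{-1}\quad(a\in A),\qquad
s(v)=\rho\,\sigma_V(v)\quad(v\in V^\circ)
\]
define compatible actions of the cyclic group $\langle s\rangle$ of
order $p$.

For an $\langle s\rangle$-module $U$, an element of
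$(1+s+\dots+s^{p-1})U$ is called a \emph{norm}. Let $\Br U$ be the
quotient of the invariants $U^s$ by the norms. The norms form an ideal
of $A^s$, so $\Br A$ is an algebra.

We need a filtration. A permutation $w$ taking a word $\nu$ to a word
$\mu$ is determined by the element
$\bar w\in\prod_{\im}\mathfrak S_{n_\im}$ recording how it permutes the
occurrences of each color. Let $\ell(w)$ be the length of $\bar w$, that
is, the number of crossings of strands of equal color. By
\eqref{eq: polynomial rep}, the element $\tau_we(\nu)$ acts on $\sP$ as
\begin{equation}\label{eq: leading term}
\bar w\,r_w+\sum_{\ell(v)<\ell(w)}\bar v\,r_{v,w},
\end{equation}
where $r_w$ and $r_{v,w}$ are rational functions. Here $r_w$ is a
product with one factor for each pair of crossing strands. The factor is
$P_{\im,\jm}(y,y')$ for distinct colors and $(y'-y)^{-1}$ for equal
colors, where $y,y'$ are the variables of the two strands in $\nu$. Thus
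$r_w$ is nonzero and independent of the reduced expression. A crossing
of distinct colors in one orbit contributes the factor $1$.

Let $F_m$ be the span of the $\tau_wx^{\mathbf a}e(\nu)$ with
$\ell(w)\le m$. By \eqref{eq: leading term}, it consists exactly of the
elements whose action involves only permutations of length at most $m$.
Hence $F_m$ does not depend on reduced expressions. Moreover, an element
of $F_m$ is determined modulo $F_{m-1}$ by its terms of length $m$.

Let $X_k\in A$ be the product of the $x$'s in the $k$-th block. Let
$T_k\in A$ be the product of the $\tau$'s that exchanges the blocks $k$
and $k+1$, and let $\Phi_k\in A$ be the same product of the $\varphi$'s.

\begin{lemma}\label{lem: Brauer}
The elements $X_k$, $T_k$ and $\Phi_k$ are $s$-invariant. There is an
isomorphism of graded algebras $R(\beta)\simeq\Br A$ sending $e(\ii)$,
$x_k$, $\tau_k$, $\varphi_k$ to the classes of $e(\hii)$, $X_k$, $T_k$,
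$\Phi_k$, respectively.
\end{lemma}

\begin{proof}
On $\sP e(\hii)$, the operator $s$ is $y_{\im,r}\mapsto y_{\sigma\im,r}$.
Suppose that positions $k$ and $k+1$ of $\ii$ are the $r$-th occurrence
of $i$ and the $r'$-th occurrence of $j$. If $i\ne j$, then $T_k$ and
$\Phi_k$ both act as multiplication by
\begin{equation}\label{eq: block product}
\prod_{\im\in I_i,\ \jm\in I_j}P_{\im,\jm}(y_{\im,r},y_{\jm,r'}).
\end{equation}
If $i=j$, let $t_\im$ exchange $y_{\im,r}$ and $y_{\im,r+1}$. Since
$(-1)^{e_i}=-1$ in $\kk$, the actions are
\begin{equation}\label{eq: block Demazure}
T_k=\prod_{\im\in I_i}(y_{\im,r}-y_{\im,r+1})^{-1}(t_\im-1),
\qquad \Phi_k=-\prod_{\im\in I_i}t_\im .
\end{equation}
These operators and $X_k$ commute with $s$. Their invariance in $A$
follows by faithfulness.

The invariant monomials form a basis of $\Br\sP$. So $\Br\sP$ is the
polynomial ring in the $Y_{i,r}=\prod_{\im\in I_i}y_{\im,r}$. The
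specialization that identifies the variables $y_{\im,r}$ $(\im\in I_i)$
for each $(i,r)$ kills all norms and is injective on $\kk[Y_{i,r}]$. We
may therefore compute classes in $\Br\sP$ by this specialization. By
\eqref{eq: folded Q}, the class of \eqref{eq: block product} is
$P_{i,j}(Y_{i,r},Y_{j,r'})$. Likewise, the class of
$\prod_\im(y_{\im,r}-y_{\im,r+1})$ is $Y_{i,r}-Y_{i,r+1}$.

The nonempty proper subsets of $I_i$ form free $\sigma$-orbits. For
$f\in\sP^s$, this gives
\[
\prod_{\im\in I_i}(t_\im-1)f\equiv\Bigl(\prod_{\im\in I_i}t_\im\Bigr)f-f
\qquad\text{modulo norms}.
\]
Since $\Br\sP$ is a domain, \eqref{eq: block Demazure} shows that $T_k$
induces the divided difference in $Y_{i,r}$ and $Y_{i,r+1}$. Thus
$\Br A$ acts on $\bigoplus_\ii(\Br\sP)e(\hii)$, and the classes of
$e(\hii),X_k,T_k,\Phi_k$ act as $e(\ii),x_k,\tau_k,\varphi_k$ do in the
polynomial representation of $R(\beta)$.

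It remains to show that the elements $T_wX^{\mathbf a}e(\hii)$ span
$\Br A$. Their actions are linearly independent, so this will identify
$\Br A$ with $R(\beta)$.

The filtration $F_m\cap A$ is $s$-stable. Reordering inside blocks does
not change $r_w$. Hence $s$ permutes the basis
$\tau_wx^{\mathbf a}e(\hii)$ of the associated graded space, by
permuting the color components of $\bar w$ and $\mathbf a$. A basis
element is fixed exactly when $w$ permutes whole blocks and
$x^{\mathbf a}$ is a monomial in the $X_k$. It is then the leading term
of an element $T_{w'}X^{\mathbf a'}e(\hii)$. The sum over a nontrivial
orbit of basis elements is the leading term of a norm. Induction on the
filtration proves the spanning statement.
\end{proof}

\subsection{Convolution products and $R$-matrices}

We recall the semisimplification of the category of finite-dimensional
$\kk\langle s\rangle$-modules \cite{EO22}. Let $J_a$ $(1\le a\le p)$ be
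the indecomposable module of dimension $a$. There are a semisimple
symmetric tensor category $\Ver$ and a $\kk$-linear symmetric monoidal
functor $\sS$ to it with the following properties.
\begin{itemize}
\item The objects $\sL_a=\sS(J_a)$, $1\le a<p$, are the distinct simple
objects, and $\sL_1$ is the unit.
\item The free module satisfies $\sS(J_p)=0$.
\item The rule $\sL_a\mapsto a$ defines a ring homomorphism from the
Grothendieck ring of $\Ver$ to $\Fp$.
\end{itemize}
We apply $\sS$ to graded modules degree by degree.

An $R(\beta)$-module in $\Ver$ is a sum $\bigoplus_aM_a\boxtimes\sL_a$,
where the $M_a$ are ordinary $R(\beta)$-modules. We identify $M$ with
$M\boxtimes\sL_1$. Convolution is given by
\[
(M\boxtimes\sL_a)\circ(N\boxtimes\sL_b)
=(M\circ N)\boxtimes(\sL_a\otimes\sL_b),
\]
and $\RR$ is $\RR_{M,N}$ tensored with the symmetry of $\Ver$.

Let $V$ be equivariant. The algebra $A^s$ acts on $V^\circ$ by
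$s$-linear maps. A norm acts by a map that factors through the free
module $\kk\langle s\rangle\otimes V^\circ$, so $\sS$ kills it. By
Lemma~\ref{lem: Brauer}, the following definition makes sense.

\begin{definition}
The \emph{folding} of an equivariant $\hR(\beta)$-module $V$ is the
$R(\beta)$-module in $\Ver$ given by
\[
\FF V=\sS(V^\circ)=\bigoplus_{a=1}^{p-1}\FF_aV\boxtimes\sL_a .
\]
\end{definition}

\begin{theorem}\label{thm: functor}
For equivariant modules $V$ and $W$, there are natural
degree-preserving isomorphisms
\[
\FF V\circ\FF W\simeq\FF(V\circ W),\qquad (\FF V)_z\simeq\FF(V_z).
\]
Under the first of them, $\FF(\RR_{V,W})=\RR_{\FF V,\FF W}$.
\end{theorem}

\begin{proof}
Let $V$ be an $\hR(\beta)$-module and $W$ an $\hR(\gamma)$-module. The
inclusion $V^\circ\otimes W^\circ\subset(V\circ W)^\circ$ commutes with
$s$. It also commutes with the idempotents and the $X_k$, $T_k$
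belonging to either factor. Applying $\sS$ and inducing gives a natural
homomorphism $\FF V\circ\FF W\to\FF(V\circ W)$, compatible with
associativity. By \eqref{eq: shuffle}, it is obtained by applying $\sS$
to the inclusion of the $s$-stable subspace
\[
Y=\bigoplus_{w}T_w(V^\circ\otimes W^\circ)\subset(V\circ W)^\circ,
\]
where $w$ runs over the shuffles of blocks. It suffices to show that the
quotient is free over $\kk\langle s\rangle$. Indeed, the inclusion then
splits, and $\sS$ kills the complement.

Fix $\ii\in I^{\beta+\gamma}$, and label the positions of $\hii$ by
their block and color. Then $\sigma$ permutes the positions. The
decomposition \eqref{eq: shuffle} reads
\[
e(\hii)(V\circ W)=\bigoplus_U
\tau_U\bigl(e(\nu_U)V\otimes e(\nu_{U^c})W\bigr).
\]
Here $U$ runs over the sets of positions of total weight $\beta$, the
word $\nu_U$ is the corresponding subword, and $\tau_U$ is the
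corresponding shuffle. Let $\ell(U)$ be its number of equal-color
crossings, and filter this space by $\ell(U)\le m$. The $m$-th step
contains $e(\hii)F_m(V\otimes W)$. This is because every permutation is
a shuffle times a permutation within the two factors, and $\ell$ is
additive for this factorization.

Let $\rho'\in\hR(\beta)\otimes\hR(\gamma)$ reorder $\sigma\nu_U$ and
$\sigma\nu_{U^c}$ into $\nu_{\sigma U}$ and $\nu_{\sigma U^c}$, by
crossing only strands that end in the same block. The elements
$\rho\,\sigma(\tau_U)$ and $\tau_{\sigma U}\rho'$ have the same
underlying permutation. They differ only in crossings that contribute
the factor $1$ to \eqref{eq: leading term}. Hence they agree modulo
$F_{\ell(U)-1}$.

It follows that $s$ preserves the filtration and sends the summand $U$
to the summand $\sigma U$ of the associated graded space. The sets with
$\sigma U=U$ are the unions of blocks. For them we may take $\tau_U$ to
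be some $T_w$, and their summands make up $e(\hii)Y$. The other sets
form free orbits. Thus $(V\circ W)^\circ/Y$ has a finite filtration with
free subquotients, so it is free. This proves the first isomorphism.

Next, $(V_z)^\circ=\kk[z]\otimes V^\circ$ as an
$\langle s\rangle$-module, since $\psi_z(\rho)=\rho$. Also
$\psi_z(T_k)=T_k$. If the $k$-th block is $I_i$, then
\[
\psi_z(X_k)=\prod_{\im\in I_i}\bigl(x_{k,\im}+c_\im z^{d_\im}\bigr)
\equiv X_k+c_iz^{d_i}\qquad\text{modulo norms},
\]
where $x_{k,\im}$ is the variable of color $\im$ in that block. The
omitted terms are indexed by the nonempty proper subsets of $I_i$, which
form free orbits. This gives the second isomorphism.

Finally, $\RR_{V,W}$ is equivariant. On $V^\circ\otimes W^\circ$ it is
the flip followed by the product of the $\Phi_k$ that exchanges the two
groups of blocks. The functor $\sS$ takes the flip to the symmetry of
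$\Ver$, and $\Phi_k$ acts as $\varphi_k$ by Lemma~\ref{lem: Brauer}. So
$\FF(\RR_{V,W})$ and $\RR_{\FF V,\FF W}$ agree on $\FF V\otimes\FF W$,
which generates $\FF V\circ\FF W$.
\end{proof}

\section{Folding of real simple modules and of $\Lambda$-invariants}
\label{sec: real}

We now apply $\FF$ to simple modules. We show first that it does not
annihilate any invariant simple module. Compatibility with $R$-matrices
then gives the folding of real simple modules. A computation with
characters modulo $p$ gives the folding of their invariants.

\subsection{Real simple modules}

A simple $\hR$-module $L$ is \emph{$\sigma$-invariant} if it is
isomorphic to its twist by $\sigma$. Such an isomorphism has degree
zero, and its $p$-th power is a scalar. Every scalar has a unique $p$-th
root in $\kk$. Hence $L$ has a unique equivariant structure, and $\FF L$
is defined.

\begin{lemma}\label{lem: extremal}
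Let $L$ be a $\sigma$-invariant simple module. There is a word $\ii$
such that $e(\hii)L$ is nonzero and its lowest homogeneous component is
one-dimensional. In particular, $\FF_1L\ne0$. Moreover, $\FF_1L$
determines $L$.
\end{lemma}

\begin{proof}
Fix a sequence $i_1,i_2,\dots$ in which each element of $I$ occurs
infinitely often. By invariance, $m_1=\varepsilon_\im(L)$ is the same
for all $\im\in I_{i_1}$. These colors are pairwise nonadjacent. So
Proposition~\ref{prop: crystal} gives a simple module $L'$ with
\[
\ch\Bigl(\prod_{\im\in I_{i_1}}E_\im^{m_1}L\Bigr)
=\prod_{\im\in I_{i_1}}[m_1]_\im!\cdot\ch L'.
\]
The left-hand side does not depend on the order of the factors. It is
therefore $\sigma$-invariant, and so is $L'$. Continue with $i_2$ and
$L'$, and so on, until the weight is zero. We obtain integers
$m_1,m_2,\dots$ and a word $\ii=(\cdots i_2^{m_2}i_1^{m_1})$.

Interchanging neighboring letters of distinct nonadjacent colors does
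not change the graded dimension of a word space. Hence
$\dim_qe(\hii)L$ is a power of $q$ times a product of quantum
factorials, and its lowest coefficient is $1$. The corresponding
one-dimensional component is a trivial $\langle s\rangle$-module, so
$e(\ii)\FF_1L\ne0$.

By construction, $(m_1,m_2,\dots)$ is the lexicographically largest
sequence whose word $\ii$ satisfies $e(\hii)L\neq0$. It is therefore
also the largest sequence with $e(\ii)\FF_1L\ne0$. This sequence
determines $L$ by Proposition~\ref{prop: crystal}.
\end{proof}

\begin{theorem}\label{thm: real to real}
Let $L$ be a $\sigma$-invariant real simple $\hR$-module. Then
$\FF_aL=0$ for $a>1$, and $\FF L=\FF_1L$ is a real simple $R$-module.
The map $L\mapsto\FF L$ is injective on isomorphism classes.
\end{theorem}

\begin{proof}
Put $M_a=\FF_aL$ and $o=o(L,L)$. Since $L\circ L$ is simple, $\rr_{L,L}$
is a nonzero scalar $c$. The map $z^{-o}\RR_{L_z,L}$ is equivariant. By
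Theorem~\ref{thm: functor}, its image under $\FF$ is a map
\[
f:(\FF L)_z\circ\FF L\longrightarrow\FF L\circ(\FF L)_z
\qquad\text{with}\qquad z^of=\RR_{(\FF L)_z,\FF L}.
\]
Naturality with respect to the projection $L_z\to L$ gives
$f|_{z=0}=c$.

Consider the decomposition
\[
\FF L\circ\FF L
=\bigoplus_{a,b}(M_a\circ M_b)\boxtimes(\sL_a\otimes\sL_b).
\]
The map $\RR$ sends the summand $(a,b)$ to the summand $(b,a)$. There is
no $z$-torsion, so $f$ does the same. Since $f|_{z=0}$ is a nonzero
scalar, the summands with $a\ne b$ vanish. As $M_1\ne0$ by
Lemma~\ref{lem: extremal}, we obtain $M_a=0$ for $a>1$.

It follows that $\rr_{M_1,M_1}=f|_{z=0}=c$. So $M_1$ is simple by
Lemma~\ref{lem: scalar}.

The module $L\circ L$ is $\sigma$-invariant and simple. It is also real,
since all convolution powers of the affreal module $L$ are simple. By
what we have just proved, $\FF(L\circ L)\simeq M_1\circ M_1$ is simple.
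Thus $M_1$ is real. Injectivity follows from Lemma~\ref{lem: extremal}.
\end{proof}

\subsection{Folding formulas for $\Lambda$- and $\de$-invariants}

Let $\mathcal K$ be the quantum shuffle algebra of $R$ with coefficients
in $\Fp[q^{\pm1}]$. It is free over $\Fp[q^{\pm1}]$ on the words in $I$.

\begin{lemma}\label{lem: domain}
The algebra $\mathcal K$ is a domain. For $0\ne u\in\mathcal K$, the sum
of the submodules
\[
\mathcal K_m(u)=\{v\in\mathcal K\mid uv=q^{-m}vu\}\qquad(m\in\Z)
\]
is direct.
\end{lemma}

\begin{proof}
Let $u,v\ne0$ be homogeneous for the weight grading, not both of weight
zero. Write $E_i$ also for the operator that deletes a final letter $i$
and kills all other words. Let $m$ and $n$ be maximal with
$E_i^mu\neq0$ and $E_i^nv\ne0$, and choose $i$ so that $m+n>0$. By the
shuffle formula, $E_i^{m+n}(uv)$ is $(E_i^mu)(E_i^nv)$ times a power of
$q$ and a quantum binomial coefficient. That coefficient is monic, hence
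nonzero modulo $p$. Induction on the height gives $uv\ne0$.

Suppose now that $\sum_mv_m=0$ with $v_m\in\mathcal K_m(u)$. Multiply on
the left by $u$ and cancel $u$ on the right. This gives
$\sum_mq^{-m}v_m=0$. Repeating, we get $\sum_mq^{-km}v_m=0$ for all
$k\ge0$. By the Vandermonde determinant, every $v_m$ is zero.
\end{proof}

For a finite-dimensional $\hR$-module $V$ of $\sigma$-invariant weight,
put
\[
\chi(V)=\sum_\ii\dim_q\bigl(e(\hii)V\bigr)\,\ii\ \in\ \mathcal K .
\]
The map $\chi$ is additive on exact sequences. It is unchanged by
twisting $V$ by $\sigma$, because $\rho_\ii$ is invertible of degree
zero. If $V$ is equivariant, then
\begin{equation}\label{eq: chi}
\chi(V)=\sum_{a=1}^{p-1}a\,\ch\FF_aV\qquad\text{in }\mathcal K .
\end{equation}
By Theorem~\ref{thm: functor}, $\chi$ is therefore multiplicative on
equivariant modules. By Lemma~\ref{lem: extremal}, it is nonzero on
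every $\sigma$-invariant simple module.

\begin{theorem}\label{thm: Lambda}
Let $L$ and $N$ be $\sigma$-invariant simple $\hR$-modules, and assume
that $L$ is real. Then
\[
\Lambda(L,N)=\max_S\Lambda(\FF L,S),
\]
where $S$ runs over the composition factors of the modules $\FF_aN$.
\end{theorem}

\begin{proof}
Put $M=\FF L$. It is affreal by Theorems~\ref{thm: affinization} and
\ref{thm: real to real}. Let $\mu$ be the maximum in the statement.

By Theorem~\ref{thm: functor}, the map $\RR_{M_z,\FF_aN}$ has the same
degree as $\RR_{L_z,N}$ and is divisible by $z^{o(L,N)}$. This
divisibility passes to the subquotients $S$ of $\FF_aN$. Now
\eqref{eq: Lambda and order} gives $\mu\le\Lambda(L,N)$.

For the opposite inequality, write
$\mathcal K_m=\mathcal K_m(\chi(L))$, and note that $\chi(L)=\ch M$ in
$\mathcal K$. Take $n\gg0$. We compute $\chi(L^{\circ n}\circ N)$ in two
ways.

First, $\sigma$ permutes the graded composition factors of
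$L^{\circ n}\circ N$. The factors that are not invariant occur in orbits
of size $p$, and they contribute zero to $\chi$. An invariant factor $H$
commutes with $L$ by Proposition~\ref{prop: affreal}(iv). By
multiplicativity, $\chi(H)\in\mathcal K_{\Lambda(L,H)}$. By
Proposition~\ref{prop: affreal}(iii), exactly one factor has
$\Lambda(L,H)=\Lambda(L,N)$. It is invariant by uniqueness, so
$\chi(H)\ne0$. Thus $\chi(L^{\circ n}\circ N)$ lies in
$\bigoplus_m\mathcal K_m$ and has a nonzero component in
$\mathcal K_{\Lambda(L,N)}$.

Second, \eqref{eq: chi} and Theorem~\ref{thm: functor} give
\[
\chi(L^{\circ n}\circ N)=\sum_aa\,\ch(M^{\circ n}\circ\FF_aN).
\]
Apply Proposition~\ref{prop: affreal}(ii)--(iv) to $M$ and to each
composition factor of $\FF_aN$. It shows that this element lies in
$\bigoplus_{m\le\mu}\mathcal K_m$. By Lemma~\ref{lem: domain}, we
conclude that $\Lambda(L,N)\le\mu$.
\end{proof}

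\begin{corollary}\label{cor: folding formula}
Let $L$ and $N$ be $\sigma$-invariant real simple $\hR$-modules.
\begin{enumerate}
\item[\rm(i)] We have $\Lambda(\FF L,\FF N)=\Lambda(L,N)$ and
$\de(\FF L,\FF N)=\de(L,N)$.
\item[\rm(ii)] The module $\FF L\circ\FF N$ is simple if and only if
$L\circ N$ is simple.
\item[\rm(iii)] We have $\FF(\rr_{L,N})=\rr_{\FF L,\FF N}$. If
$L\nabla N$ is real, then $\FF(L\nabla N)\simeq\FF L\nabla\FF N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $\FF L$ and $\FF N$ are simple by Theorem~\ref{thm: real to real}.
So Theorem~\ref{thm: Lambda}, applied in both orders, gives (i). Then
(ii) follows from Proposition~\ref{prop: affreal}(ii).

By (i) and \eqref{eq: Lambda and order}, we have
$o(\FF L,\FF N)=o(L,N)$. Theorem~\ref{thm: functor} now gives
$\FF(\rr_{L,N})=\rr_{\FF L,\FF N}$. This nonzero map factors through
$\FF(L\nabla N)$. If $L\nabla N$ is real, that module is simple, and it
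is therefore the image.
\end{proof}

\begin{example}
Keep the notation of Example~\ref{ex: A5}, and write $L(\im)$ for the
one-dimensional module of color $\im$. The modules
\[
L=L(2)\circ L(4),\qquad N=L(3)
\]
are $\sigma$-invariant and real simple. Their foldings are the
one-dimensional modules of colors $2$ and $3$ in type $B_3$. The product
$L\circ N$ has four composition factors. The two with words $(2,3,4)$
and $(4,3,2)$ are exchanged by $\sigma$ and disappear under folding, so
$\FF L\circ\FF N$ has length two. The $\de$-invariant is nevertheless
preserved:
\[
\de(L,N)=\de\bigl(L(2),L(3)\bigr)+\de\bigl(L(4),L(3)\bigr)=2,
\]
while in type $B_3$ we have $\de(\FF L,\FF N)=-(\alpha_2,\alpha_3)=2$.
\end{example}

\end{document}
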